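# Sharp bounds on localized exciton states in π-conjugated polymers with arbitrary torsion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the localized exciton states of a π-conjugated polymer in which any number of torsion angles depart from their ideal value. The transfer integrals $t_n$ are measured in units of the ideal one, and the levels below the exciton band are written as $E_j=-(\tau_j+1/\tau_j)$. We prove that $\sum_j(\tau_j^2-1)\le\sum_n(t_n^2-1)_+$ for every torsion profile. Equality holds for one strengthened bond, or two adjacent ones, of any strength, and the exponent 2 cannot be raised. For torsional disorder, this inequality is stronger than the Hundertmark–Simon and Laptev–Loss–Schimmer bounds. We also show that, with $M$ strengthened bonds, the effective oscillator strength of a localized state is at most $M$ times the single-bond value at the same energy. If no bond is weakened, the single-bond value is a lower bound for the lowest state. The results are applied to branched polymers and to poly(di-n-octylfluorene) (PF8).

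*Key words: conjugated polymer, torsional disorder, Frenkel exciton, oscillator strength, Lieb–Thirring inequality*

## I. Introduction

The low-energy absorption and emission of a conjugated polymer are sensitive to the conformation of its backbone. A bond that is more nearly planar than the rest has a larger transfer integral and can trap an exciton. When the coupling to vibrations is weak, this effect is described by a Frenkel model of identical units with the Hamiltonian [1,2]

$$H=-\sum_n t_n\,\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big),\qquad t_n=\frac{\cos\Delta\varphi_n}{\cos\Delta\varphi_0}. \tag{1}$$

Here $\Delta\varphi_n$ is the torsion angle of bond $n$, and $\Delta\varphi_0$ stands for the ideal angle. The ideal exciton band is the interval $[-2,2]$. Reversing the sign of the amplitude on alternate sites changes $H$ into $-H$, so the levels occur in pairs $\pm E$. For a level outside the band we define $\tau>1$ and $\delta$ by

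$$|E|=\tau+1/\tau,\qquad \delta=1/\ln\tau . \tag{2}$$

The localization length $\delta$ is the decay length of the state in an ideal stretch of the chain. A normalized state with amplitudes $\lambda_n$ has the effective oscillator strength $EOS=|\sum_n\lambda_n|^2$.

Avgin, Winokur and Huber [1] solved the problem of one perturbed bond. For $t_{imp}>1$ they found a single level below the band, with $\tau=t_{imp}$ and with oscillator strength

$$R(E)=2\rho,\qquad \rho=\left(\frac{|E|+2}{|E|-2}\right)^{1/2}=\frac{\tau+1}{\tau-1}. \tag{3}$$

The growth of $R$ near the band edge is an instance of the giant oscillator strength of weakly bound excitons [3].

Real chains contain many perturbed bonds, whose states overlap. For arbitrary profiles, the closest earlier result is the Lieb–Thirring inequality of Hundertmark and Simon [4], a lattice version of the inequality of Ref. 5. Laptev, Loss and Schimmer [6] improved it. For Eq. (1), their bound on the levels $E_j<-2$ reads

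$$\sum_j (E_j^2-4)^{1/2}\le 2\sum_n(|t_n|-1)_+ , \tag{4}$$

where $x_+=\max(x,0)$. Even for one bond, Eq. (4) becomes exact only as $t_{imp}\to1$. The sum rules of Refs. 7 and 8 control a different quantity, which vanishes at the band edge as $(|E|-2)^{3/2}$. None of these bounds concerns optical intensities.

Our main result is that, for arbitrary real $t_n$, the levels below the band satisfy

$$\boxed{\;\sum_j(\tau_j^2-1)\le\sum_n(t_n^2-1)_+\;} \tag{5}$$

It reduces to the relation $\tau=t_{imp}$ for one bond, and it implies Eq. (4). We also prove that

$$R(E)\le EOS\le M\,R(E), \tag{6}$$

where $M$, assumed finite, is the number of bonds with $|t_n|>1$. The upper bound holds for every state with $|E|>2$ in every such chain. The lower bound holds for the lowest state of an infinite chain with all $t_n\ge1$ and $M\ge1$. Both bounds are optimal.

The proof of Eq. (5) adapts a strategy from the recent determination of the sharp Lieb–Thirring constants on the line [9], which followed the work of Read and Schulz [10]. From Ref. 9 we take the triangular combinations of eigenfunctions and the use of parity, modulo row signs, to construct a matrix path with prescribed ends. That work treats continuum potentials and powers of the binding energy greater than $1/2$, whereas $\tau^2-1$ vanishes with the critical power $1/2$. The new ingredients here are the lattice recursion, Eq. (8), and its use with the trace identity, Eq. (13). The derivations are given in Sec. II, and Sec. III discusses finite defect concentrations and PF8.

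## II. Analysis

We begin with Eq. (5). Put $v_n=(t_n^2-1)_+$ and $V=\sum_nv_n$, and assume $V<\infty$. Then $H$ differs by a compact operator from a chain with all $|t_n|\le1$, so its spectrum below $-2$ is discrete. By the min–max principle, each $E_j$ is the limit of the $j$th level of longer and longer finite pieces of the chain. It is therefore enough to treat an open chain with sites $1,\dots,N$.

For real symmetric matrices, $X\le Y$ means that $Y-X$ is positive semidefinite. Inversion reverses this order on positive definite matrices.

*Trial functions.* Let $E_1\le\dots\le E_p<-2$ be the levels below the band, and choose real orthonormal eigenvectors for them. Let $u_n\in\mathbb R^p$ be the column formed by their amplitudes at site $n$. Choose numbers $1<\sigma_j<\tau_j$ and set

$$K=\mathrm{diag}(\sigma_1,\dots,\sigma_p),\qquad W=K+K^{-1},\qquad \gamma=\min_j(|E_j|-W_{jj})>0 .$$

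For a real lower triangular $p\times p$ matrix $C$, define $\psi_n=Cu_n$ and $\|C\|^2=\mathrm{tr}\,CC^T$. The $j$th component of $\psi$ is a combination of the first $j$ eigenvectors. Its squared norm is $\sum_iC_{ji}^2$, and its mean energy is at most $E_j$. Summing over $j$ gives

$$2\sum_{n=1}^{N-1}t_n\,\psi_n^T\psi_{n+1}-\sum_{n=1}^N\psi_n^TW\psi_n\ \ge\ \gamma\|C\|^2 . \tag{7}$$

*A matrix recursion.* Starting from $X_1=K$, define for $n=1,\dots,N-1$

$$y_n=\psi_{n+1}^TX_n^{-1}\psi_{n+1},\qquad Y_n=X_n^{-1}+v_n\frac{X_n^{-1}\psi_{n+1}\psi_{n+1}^TX_n^{-1}}{1+y_n},\qquad X_{n+1}=W-Y_n . \tag{8}$$

We call $C$ admissible if $X_1,\dots,X_{N-1}$ are positive definite. The admissible matrices form an open set, on which the $X_n(C)$ are smooth. This set contains $C=0$, for which every $X_n$ equals $K$.

Suppose that $C$ is admissible and that $X_N\ge K^{-1}$. We claim that, for all $n$,

$$K^{-1}\le X_n\le K,\qquad Y_n\le K . \tag{9}$$

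If $X_n\le K$, then $Y_n\ge X_n^{-1}\ge K^{-1}$, and so $X_{n+1}\le K$. If $X_{n+1}\ge K^{-1}$, then $X_n^{-1}\le Y_n\le K$, and so $X_n\ge K^{-1}$. The claim follows by induction from the two ends of the chain.

The same assumptions bound $C$. Since $y^2/(1+y)\ge y-1$ and $1+v_n\ge t_n^2$, we have $\psi_{n+1}^TY_n\psi_{n+1}\ge t_n^2y_n-v_n$. Completing a square then gives

$$2t_n\psi_n^T\psi_{n+1}\le\psi_n^TX_n\psi_n+t_n^2y_n\le\psi_n^TX_n\psi_n+\psi_{n+1}^TY_n\psi_{n+1}+v_n . \tag{10}$$

We sum over the bonds. Each interior site collects the matrix $X_n+Y_{n-1}=W$. The two end sites collect $X_1$ and $Y_{N-1}$, both of which are at most $W$. Comparison with Eq. (7) yields

$$\gamma\|C\|^2\le V . \tag{11}$$

*Choice of the trial functions.* We next show that some admissible $C$ gives exactly $X_N=K^{-1}$. For $0\le s\le1$ and $sC$ admissible, consider

$$F(C,s)=X_N(sC)-K^{-1}-(1-s)CC^T . \tag{12}$$

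At fixed $s$, this maps triangular matrices to symmetric matrices, and both spaces have dimension $p(p+1)/2$. We need a zero at $s=1$. The zero set $Z$ of $F$ has three properties.

(a) *It is compact.* On $Z$ we have $X_N(sC)\ge K^{-1}$, so Eqs. (9) and (11) apply to $sC$. They give $s^2\|C\|^2\le V/\gamma$ and $(1-s)\|C\|^2\le\mathrm{tr}(K-K^{-1})$. Hence $Z$ is bounded. The uniform bound $X_n\ge K^{-1}$ shows, by induction on $n$, that $sC$ remains admissible at a limit of points of $Z$. Hence $Z$ is closed.

(b) *Changes of row signs act freely on it.* If $D$ is diagonal with entries $\pm1$, Eq. (8) gives $F(DC,s)=DF(C,s)D$. Suppose that row $j$ of $C$ vanishes, and let $e_j$ be the $j$th unit vector. Equation (8) then gives $X_ne_j=\sigma_je_j$ for all $n$, so that $F_{jj}=\sigma_j-1/\sigma_j\ne0$. Thus no row of $C$ vanishes on $Z$, and each orbit of the sign changes has $2^p$ points.

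(c) *At $s=0$ it is one nondegenerate orbit.* Here the equation is $CC^T=K-K^{-1}$. Its triangular solutions are $C=D(K-K^{-1})^{1/2}$. At such a point, the derivative of $CC^T$ multiplies each entry $dC_{ij}$, $i\ge j$, by $C_{jj}$ or $2C_{jj}$. The derivative is therefore invertible.

Assume that there is no zero at $s=1$. Choose a small neighborhood $\Omega$ of $Z$, relative to the strip $0\le s\le1$, that is invariant under sign changes. By (a) and (b), we can take its closure to be compact, to lie in the domain of $F$, and to contain no point with $s=1$ or with a vanishing row.

Let $c_i$ denote the $i$th row of $C$. For $i\le j$, add $s\,c_iQ^{ij}c_j^T$ to the entry $F_{ij}=F_{ji}$, where the $Q^{ij}$ are arbitrary real $p\times p$ matrices. This perturbation preserves the symmetry in (b) and vanishes at $s=0$. At each point of $\Omega$ with $s>0$, it can take any symmetric value as the $Q^{ij}$ vary.

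The transversality theorem [11] states that, if zero is a regular value of a smooth family of maps with the parameters counted as variables, then it is a regular value of almost every member of the family. We may thus choose the $Q^{ij}$ so that zero is a regular value for $s>0$. We also take them so small that no zero appears on the frontier of $\Omega$.

The perturbed zero set in $\Omega$ is then a compact one-dimensional manifold. By (c), its boundary consists of the $2^p$ points at $s=0$. Its quotient by the free action of the sign changes is a compact one-dimensional manifold with exactly one boundary point. This is impossible, because such a manifold is a finite union of circles and closed intervals [11]. The required $C$ therefore exists.

*The energy bound.* Take this $C$. Equation (8) gives

$$\mathrm{tr}(X_nY_n-I)=\frac{v_ny_n}{1+y_n}\le v_n .$$

On the other hand, $X_{n+1}=K+K^{-1}-Y_n$ implies the identity

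$$\mathrm{tr}(X_nY_n-I)=\mathrm{tr}\,[K(X_n-X_{n+1})]+\mathrm{tr}\,[(K-X_n)(K-Y_n)] . \tag{13}$$

By Eq. (9), the last term is the trace of a product of two positive semidefinite matrices, so it is nonnegative. The first term on the right telescopes when summed over $n$. We obtain

$$V\ge\mathrm{tr}\,[K(K-K^{-1})]=\sum_j(\sigma_j^2-1).$$

Letting $\sigma_j\to\tau_j$ completes the proof of Eq. (5).

*Equality.* Consider an otherwise ideal infinite chain in which the two bonds meeting at site 0 have the values $t_-,t_+\ge1$, not both equal to 1. The amplitudes $\lambda_0=1$ and $\lambda_{\pm n}=t_\pm\tau^{-n}$, $n\ge1$, solve the Schrödinger equation at all sites other than 0. The equation at site 0 is $\tau+1/\tau=(t_-^2+t_+^2)/\tau$. Hence, after normalization,

$$\tau^2-1=(t_-^2-1)+(t_+^2-1),\qquad EOS=R(E)\left(\frac{\tau-1+t_-+t_+}{2\tau}\right)^2 . \tag{14}$$

This level saturates Eq. (5) for all $t_\pm$. The solution of Ref. 1 is the case $t_-=1$.

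*Other functions of the energy.* Fix $h>0$, and let $k$ be the number of bonds with $v_n>h$. Resetting these bonds to 1 gives a chain $H'$, with levels $E'_j$. The difference $H-H'$ has at most $k$ negative eigenvalues, since each bond contributes at most one. The min–max principle then shows that, whenever $E_{j+k}<-2$, the level $E'_j$ exists and $E'_j\le E_{j+k}$. Applying Eq. (5) to $H'$, we find

$$\sum_j\min(\tau_j^2-1,h)\le kh+\sum_{j>k}(\tau_j^2-1)\le kh+\sum_{v_n\le h}v_n=\sum_n\min(v_n,h).$$

Every continuous, nondecreasing, concave function $f$ on $[0,\infty)$ with $f(0)=0$ is a positive superposition of $x$ and the functions $\min(x,h)$. For all such $f$, therefore,

$$\sum_jf(\tau_j^2-1)\le\sum_nf(v_n). \tag{15}$$

The choices $f=(1+x)^{q/2}-1$ and $f=\tfrac12\ln(1+x)$ give

$$\sum_j(\tau_j^q-1)\le\sum_n(|t_n|^q-1)_+\quad(0<q\le2),\qquad\quad \sum_j\frac1{\delta_j}\le\sum_{|t_n|>1}\ln|t_n| . \tag{16}$$

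Both are equalities for one bond. Since $(E^2-4)^{1/2}=\tau-1/\tau<2(\tau-1)$, the case $q=1$ already implies Eq. (4). For $q>2$ the function $(1+x)^{q/2}-1$ is strictly convex, and the pair of Eq. (14) with $t_\pm>1$ violates the first inequality. The range $q\le2$ is thus optimal.

*Branched polymers.* Suppose that the units form a finite tree, and choose a root. Let $w_a$ be the sum of $t_{ab}^2$ over the neighbors $b$ of site $a$ that lie farther from the root, and put $v_a=(w_a-1)_+$. Then

$$\sum_j(\tau_j^2-1)\le\sum_av_a . \tag{17}$$

To prove this, group the sites into layers $1,\dots,N$ by decreasing distance from the root. In $Y_n$, include one rank-one term of the form in Eq. (8) for each site $a$ of layer $n+1$, with weight $v_a$ and with $y_a=\psi_a^TX_n^{-1}\psi_a$. Equation (10) is replaced by the two inequalities

$$2t_{ab}\psi_b^T\psi_a\le\psi_b^TX_n\psi_b+t_{ab}^2y_a,\qquad w_ay_a\le\psi_a^TY_n\psi_a+v_a .$$

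Each site has at most one neighbor nearer to the root, so summation again gives Eq. (11). The trace $\mathrm{tr}(X_nY_n-I)$ is at most the sum of $v_a$ over layer $n+1$. All the other steps are unchanged.

*Upper bound on the oscillator strength.* We return to the linear chain and to Eq. (6). A finite chain is included by setting $t_n=0$ outside it. Let $b_n\ge0$ be a sequence on an interval, with $b_{n+1}\le b_n/\tau$. Then $\sum_{m>n}b_m\le b_n/(\tau-1)$, and hence

$$\Big(\sum_nb_n\Big)^2=\sum_nb_n^2+2\sum_nb_n\sum_{m>n}b_m\le\rho\sum_nb_n^2 . \tag{18}$$

We call such a sequence, or its mirror image, *decaying*. For a positive summable sequence on a right half-line with $b_{n+1}\ge b_n/\tau$, the inequality is reversed. Equality then requires $b_{n+1}=b_n/\tau$ throughout.

Take a normalized state with $|E|>2$, and set $a_n=|\lambda_n|$. The $M$ bonds with $|t_n|>1$ divide the chain into two half-lines and $M-1$ finite segments. Within each piece, the Schrödinger equation gives $|E|a_n\le a_{n-1}+a_{n+1}$. In terms of $h_n=a_{n+1}-a_n/\tau$, this reads

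$$h_n\ge\tau h_{n-1}. \tag{19}$$

On the right half-line no $h_n$ can be positive, since it would then grow without bound. Thus $a$ is decaying there, and by symmetry it is decaying on the left half-line.

On a finite segment, $a$ is decaying if no $h_n$ is positive. Otherwise, let $k$ be the first index with $h_k>0$. Define $b_n=a_n$ for $n\le k$ and $b_n=a_k\tau^{k-n}$ for $n\ge k$. This sequence is decaying. The remainder $d_n=a_n-b_n$ vanishes for $n\le k$, while for $n>k$

$$d_n=\sum_{m=k}^{n-1}\tau^{m+1-n}h_m\ge0 .$$

Equation (19) gives $d_{n+1}\ge\tau d_n$, so $d$ is decaying toward the left.

We have now written $a$ as a sum of at most $2M$ nonnegative decaying sequences $b^\alpha$. Their squared norms add up to at most 1. The Cauchy–Schwarz inequality and Eq. (18) give

$$EOS\le\Big(\sum_na_n\Big)^2\le2M\sum_\alpha\Big(\sum_nb_n^\alpha\Big)^2\le2M\rho=MR(E).$$

This bound is attained for $M=1$. For $M\ge2$ and any prescribed $E<-2$, place $M$ bonds with $L$ sites between successive ones, and put

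$$\theta=\frac{\cosh[(L+1)/2\delta]}{\cosh[(L-1)/2\delta]} .$$

Give the two outer bonds the value $(\theta\tau)^{1/2}$ and the inner ones the value $\theta$. In each finite segment, take amplitudes proportional to $\cosh[(n-n_0)/\delta]$, where $n_0$ is the midpoint, with the value 1 at both ends. On each half-line, take amplitudes that start at $(\theta/\tau)^{1/2}$ and fall by a factor $\tau$ per site. Substitution shows that this is an eigenstate with energy $E$. As $L\to\infty$, $\theta\to\tau$ and

$$EOS\to\frac{[2M/(1-\tau^{-1})]^2}{2M/(1-\tau^{-2})}=MR(E).$$

*Lower bound on the oscillator strength.* Now let all $t_n\ge1$, with $1\le M<\infty$. A single-bond state, used as a trial function, shows that the lowest level lies below the band. By the Perron–Frobenius theorem, its amplitudes can be taken positive. The ratios $r_n=t_n\lambda_{n+1}/\lambda_n$ and $l_n=t_{n-1}\lambda_{n-1}/\lambda_n$ obey

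$$r_n+l_n=\tau+1/\tau,\qquad r_nl_{n+1}=t_n^2\ge1 .$$

Far to the left, $r_n=\tau$. If $r_n\le\tau$, then $l_{n+1}\ge1/\tau$, and so $r_{n+1}\le\tau$. The same argument from the right gives $l_n\le\tau$. All the $r_n$ and $l_n$ therefore lie in $[1/\tau,\tau]$.

For $x=\lambda_{n+1}/\lambda_n$ and $x'=\lambda_{n-1}/\lambda_n$ we have $x^2=r_n/l_{n+1}\ge r_n/\tau$ and $x'^2=l_n/r_{n-1}\ge l_n/\tau$. Thus $x,x'\ge1/\tau$ and $x^2+x'^2\ge1+\tau^{-2}$. It follows that

$$(x+x'-\tau^{-1})^2=x^2+x'^2-\tau^{-2}+2(x-\tau^{-1})(x'-\tau^{-1})\ge1 , \tag{20}$$

so $x+x'\ge1+1/\tau$ at every site.

Let $m$ be the first site for which $\sum_{n\le m}\lambda_n\ge\sum_{n>m}\lambda_n$, and rescale the state so that $\lambda_m=1$. The sums $A=\sum_{n<m}\lambda_n$ and $B=\sum_{n>m}\lambda_n$ then satisfy $|A-B|\le1$. No amplitude is smaller than $1/\tau$ times a neighboring one, so Eq. (20) at site $m$ gives

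$$A+B\ge\frac{x+x'}{1-1/\tau}\ge\rho .$$

The reversed form of Eq. (18), applied to the two tails, gives $\sum_n\lambda_n^2\le1+(A^2+B^2)/\rho$. Consequently,

$$\Big(\sum_n\lambda_n\Big)^2-2\rho\sum_n\lambda_n^2\ \ge\ 2(A+B-\rho)+1-(A-B)^2\ \ge\ 0 , \tag{21}$$

which is the lower bound in Eq. (6).

Equality requires both tails to be geometric with ratio $1/\tau$, together with $A+B=\rho$ and $|A-B|=1$. This means that $\{x,x'\}=\{1,1/\tau\}$ at site $m$. The amplitude then changes by a factor $\tau$ across every bond but one. Since $\lambda_{n+1}/\lambda_n=r_n/t_n$ and $\lambda_n/\lambda_{n+1}=l_{n+1}/t_n$, each of those bonds has $t_n=1$. Equality therefore holds only for $M=1$.

## III. Discussion

We have shown that the formulas for one perturbed bond are the extremal cases of inequalities that hold for general torsion profiles. Each bond that is more planar than the ideal one supplies an amount $t_n^2-1$, and each localized level uses an amount $\tau_j^2-1$. No arrangement of the bonds can use more than is supplied, and more strongly twisted bonds supply nothing. By Eq. (16), a similar statement holds for the inverse localization lengths.

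Equation (17) shows that branch points also act as a supply. In an untwisted branched polymer rooted at a chain end, a unit with $g\ge3$ neighbors contributes $g-2$. This is exact for a star with $g$ infinite ideal arms, whose level has $\tau^2=g-1$.

For the optical properties, Eq. (6) shows that the single bond gives the weakest possible lowest line at a given energy, provided that no bond is weakened. The proviso is needed, since a dimer cut off from the rest of the chain has $EOS=2<R(E)$. Conversely, a line with strength greater than $kR(E)$ requires more than $k$ strengthened bonds.

The energy bound applies directly at finite defect concentrations. Let $\mathcal N(E)$ be the number of levels per unit at or below an energy $E<-2$ in a long chain. Equation (5) gives

$$\mathcal N(E)\le\frac{\langle(t^2-1)_+\rangle}{\tau(E)^2-1}, \tag{22}$$

where the brackets denote the average over bonds. No assumption about the correlations among the angles is involved.

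For PF8 we use the two-angle description that Ref. 1 takes from the measurements of Ref. 12. A fraction 0.095 of the bonds are β bonds with $t=1.33$, and the unit of energy is 0.98 eV. One β bond binds a level 0.08 eV below the α band, whereas the observed peak is displaced by about 0.2 eV. If the latter figure is taken as the depth below the band edge, it corresponds to $\tau^2-1=1.45$.

Each β bond supplies 0.77. At least 1.88 β bonds are therefore needed for each level of that depth, however the bonds are arranged, and $\mathcal N\le0.050$. Equation (4) gives only 1.40 bonds per level and $\mathcal N\le0.068$. The new bound is close to what can be achieved. By Eq. (14), two adjacent β bonds produce a level 0.22 eV below the band, with $\delta=2.1$ and $EOS=9.1$. Within this description an isolated β bond cannot account for the observed displacement, and a pair is the smallest cluster that can. The displacement alone does not exclude longer β segments.

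Our results rely on identical site energies and nearest-neighbor transfer. Equation (4) has a version that includes site-energy disorder [6], which Eq. (5) does not replace. We have also not obtained a sharp bound on the combined oscillator strength of all the localized levels.
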